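\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\U}{\mc U}
\newcommand{\g}{\mf g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\td}{\widetilde}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\tx}{\tilde x}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\tq}{\mathtt q}
\newcommand{\sL}{\mathscr L}
\newcommand{\sB}{\mathscr B}
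\newcommand{\sP}{\mathscr P}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Crystal and global bases for orthosymplectic superalgebras]
{Crystal and global bases for quantum orthosymplectic superalgebras with an arbitrary fundamental system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jang, Kwon and Uruno constructed a crystal base of the negative half of the quantum orthosymplectic superalgebra of type $\mf b_{m|n}$, $\mf c_{m|n}$ or $\mf d_{m|n}$, for the standard fundamental system and $m\ge2$. We construct one for every fundamental system and all $m,n\ge 0$ with $m+n\geq 2$. It is a limit of crystal bases of $q$-oscillator modules. We prove that these modules, and the parabolic Verma modules covering them, have compatible global bases, and we describe the resulting crystal embeddings. Finally, we determine exactly when the negative half has a global basis which projects onto global bases of all the $q$-oscillator modules.
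\end{abstract}

\maketitle

\section{Introduction}

\subsection{Crystal bases and $q$-oscillator modules}
For a symmetrizable Kac--Moody algebra, Kashiwara's theorem \cite{Kas91} has three parts. The negative half and the integrable highest weight modules have crystal bases, these lift to global bases, and the canonical projections respect both.

For $\g=\mf b_{m|n},\mf c_{m|n},\mf d_{m|n}$, the role of the integrable modules is played by the $q$-oscillator modules $V(\la,\ell)$. Kwon constructed their crystal bases in \cite{K15,K16}. Jang, Kwon and Uruno did the same for the parabolic Verma modules $P(\la)$ in \cite{JKU24}, and for the negative half $\U(\g)^-$ in \cite{JKU25}, building on \cite{JKU23}. The paper \cite{JKU25} also describes the embedding of the crystal of $V(\la,\ell)$ into that of $P(\la)$. All these results assume that the fundamental system is the standard one and that $m\ge2$, and they do not give global bases. Moreover, $\U(\g)^-$ is compared with $V(\la,\ell)$ through a chain of maps, one of which goes in the opposite direction.

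\subsection{Main results}
The fundamental systems of orthosymplectic Lie superalgebras are encoded by a type $\mf b,\mf c,\mf d$ and a sequence $\e\in\{0,1\}^N$ with $m$ zeros and $n$ ones. The standard one has $\e=(0^m,1^n)$. For every type and every $\e$ with $N\ge2$, we prove the following.
\begin{itemize}
\item[(A)] $V(\la,\ell)$ and $P(\la)$ have crystal bases which lift to global bases, and the projection $P(\la)\to V(\la,\ell)$ respects them (Theorems \ref{thm:osc} and \ref{thm:P}).
\item[(B)] $\U(\g)^-$ has a crystal base. After an explicit rescaling, the projection $\U(\g)^-\to V(\la,\ell)$ identifies it with the crystal base of $V(\la,\ell)$ in any given weight, once the highest weight is large (Theorem \ref{thm:main}).
\item[(C)] The crystal embedding in (A) is computed from the non-super one by standardization (Theorem \ref{thm:emb}).
\item[(D)] For $\g\ne\mf{so}_4$, there is a global basis of $\U(\g)^-$ whose non-zero images lift the crystal bases of all $V(\la,\ell)$ if and only if $\e_1=\dots=\e_{N-1}=0$ (Theorem \ref{thm:sharp}).
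\end{itemize}
Thus all three parts of Kashiwara's theorem hold for $\mf{osp}(2m+1|2)$, $\mf{osp}(2|2m)$ and $\mf{osp}(2m|2)$ with the standard fundamental system. When the condition in (D) fails, there is not even a compatible lattice in $\U(\g)^-$, so the rescaling in (B) cannot be dropped.

\subsection{Method and related works}
We obtain $V(\la,\ell)$ by applying a Schur functor to an integrable module of type $B_\infty$, $C_\infty$ or $D_\infty$. Each weight space of $V(\la,\ell)$ is then a quotient of a weight space of that module, and the kernel is spanned by part of Kashiwara's global basis. This gives (A) and (C). For (B) and (D), we factor $\U(\g)^-$ into two subalgebras and compute the $q$-adic limits of the crystal operators.

The Schur functor is a quantum form of the passage in super duality \cite{CLW}; compare \cite{SS} and the truncation functors of \cite{KLO}. Writing the relation between $e_0$ and $f_0$ in terms of a braiding is an idea from double-bosonization \cite{Ma}. Our factorization is an analogue of the one along a quantum unipotent subalgebra \cite{Ki}. Super crystals were related to standard tableaux in \cite{K09}.

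In type $A$, crystal bases of polynomial modules were found in \cite{BKK}, and for arbitrary $\e$ they are treated in \cite{KY}. Canonical bases in type $A$ are studied in \cite{DR,DG,C}. Canonical bases of the halves of quantum $\mf{osp}(1|2n)$ and $\mf{osp}(2|2n)$ appear in \cite{CHW}, and crystal bases of level one bosonic oscillator modules in \cite{KO}. Our proofs do not use the existence theorems of \cite{K15,K16,JKU23,JKU24,JKU25}.

\subsection{Organization}
Section \ref{sec:pre} fixes the definitions, and Section \ref{sec:poly} studies the Schur functor. We prove (A) in Section \ref{sec:osc}, (B) in Section \ref{sec:neg}, and (C) in Section \ref{sec:comb}. The proof of (D) is given in Section \ref{sec:sharp}.

\section{Preliminary}\label{sec:pre}

\subsection{Notations}
Fix a type $\mf b,\mf c$ or $\mf d$, and $\e=(\e_1,\dots,\e_N)$. A letter $a\in\{1,\dots,N\}$ is even if $\e_a=0$ and odd otherwise. We use the following notations.
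\begin{itemize}
\item $\Bbbk=\Q(q)$, $\mc A=\Z[q,q^{-1}]$, and $A_0\subset\Bbbk$ is the local ring at $q=0$. All limits are $q$-adic.
\item $p=q^2$ in type $\mf b$, and $p=q$ otherwise. We put $\tq_a=p$ for even $a$ and $\tq_a=-p^{-1}$ for odd $a$.
\item $\bq(\mu,\nu)=\prod_a\tq_a^{\mu_a\nu_a}$ for $\mu,\nu\in\Z^N=\bigoplus_a\Z\de_a$.
\item Given a partition $\la$, for $a=1,\dots,N$ in turn delete the first row (if $a$ is even) or the first column (if $a$ is odd) of what remains, and let $\La_a$ be its length. We call $\la$ a hook partition if nothing is left, and then put $\la^\e=\sum_a\La_a\de_a$.
\item $\varpi=(1),(2),(1,1)$ in types $\mf b,\mf c,\mf d$ respectively, and $d=|\varpi|$.
\item $I=\{0,\dots,N-1\}$, $\al_0=-\varpi^\e$, and $\al_i=\de_i-\de_{i+1}$ for $i\neq0$. We call $\al_0$ \emph{ordinary} if it involves only even letters.
\item $I_1=\{\,i\in I\setminus\{0\}\mid\e_i=1\,\}$ and $I_0=I\setminus I_1$.
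\item $q_0=q^2$ in type $\mf c$, $q_0=q$ otherwise, and $q_i=p$ for $i\ne0$.
\item $\Phi^+=\bigsqcup_{a\in I}\Phi^{(a)}$ is the set of reduced positive roots. Here $\Phi^{(a)}=\{\de_a-\de_b\mid b>a\}$ for $a\ne0$. The set $\Phi^{(0)}$ consists of the $-\de_a-\de_b$ $(a<b)$, together with all $-\de_a$ in type $\mf b$, the $-2\de_a$ with $a$ even in type $\mf c$, and the $-2\de_a$ with $a$ odd in type $\mf d$. A root $\beta$ is isotropic if $\bq(\beta,\beta)=-1$.
\item $\sP(\g)$ is the set of pairs $(\la,\ell)$, where $\la$ is a hook partition and $\ell$ is a positive integer with $\ell\ge2\la_1$, $\ell\ge\la_1$, $\ell\ge\la_1+\la_2$ in types $\mf b,\mf c,\mf d$ respectively.
\end{itemize}
The subscript $\infty$ refers to the sequence $(0,0,\dots)$ in place of $\e$.

\subsection{Quantum orthosymplectic superalgebra}
Grade the free algebra on $f_i$ $(i\in I)$ by $|f_i|=\al_i$. Give its tensor square the product $(x\ot y)(x'\ot y')=\bq(|y|,|x'|)^{-1}xx'\ot yy'$, and let $\br$ be the homomorphism with $\br(f_i)=f_i\ot1+1\ot f_i$. Let $f_i\ot\partial_ix$ and $\partial_i^*x\ot f_i$ be the terms of $\br(x)$ whose left, respectively right, factor has degree $\al_i$. Coassociativity gives
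\begin{equation}\label{eq:coass}
\br\,\partial_i=(\partial_i\ot1)\br,\qquad \br\,\partial_i^*=(1\ot\partial_i^*)\br,\qquad\partial_i\partial_j^*=\partial_j^*\partial_i .
\end{equation}
The radical is the ideal spanned by the homogeneous $x$ killed by all products of $\partial_i$'s of total degree $|x|$. One may equally use the $\partial_i^*$.

Let $\U(\g)$ be generated by $e_i,f_i$ and commuting $k_i^{\pm1}$ $(i\in I)$, subject to
\begin{equation}\label{eq:rel}
k_ie_jk_i^{-1}=\bq(\al_i,\al_j)e_j,\quad k_if_jk_i^{-1}=\bq(\al_i,\al_j)^{-1}f_j,\quad [e_i,f_j]=\de_{ij}\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}},
\end{equation}
and to the vanishing of the radical in the $f_i$'s and in the $e_i$'s. Up to the Cartan part, this is Yamane's algebra \cite{Ya} twisted by signs, as in \cite{JKU25}. We use $\Delta(e_i)=1\ot e_i+e_i\ot k_i^{-1}$ and $\Delta(f_i)=f_i\ot1+k_i\ot f_i$. The subalgebra $\U(\mf l)$ is obtained by omitting $i=0$.

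The negative half $\U^-=\U(\g)^-=\bigoplus_\beta\U^-_\beta$ is the quotient of the free algebra by the radical. It has a bar involution with $\ov q=q^{-1}$ and $\ov{f_i}=f_i$. By the PBW theorem \cite{Ya,CHW}, its character is the product over $\beta\in\Phi^+$ of $1+e^\beta$ for isotropic $\beta$, and of $(1-e^\beta)^{-1}$ for the other $\beta$. We put $\wt x=-|x|$.

A module of level $\ell$ is graded by $\Z^N$, and $k_i$ acts on the weight $\mu$ by $q_0^{\ell\de_{i0}}\bq(\al_i,\mu)$. The degree of $\mu$ is $\sum_a\mu_a$. For $(\la,\ell)\in\sP(\g)$, the \emph{$q$-oscillator module} $V(\la,\ell)$ is the irreducible module of level $\ell$ with a highest weight vector $v_{(\la,\ell)}$ of weight $\la^\e$.

Put $E_i=(q_i^{-1}-q_i)k_ie_i$. The last relation in \eqref{eq:rel} reads
\begin{equation}\label{eq:Ef}
E_if_j=\bq(\al_i,\al_j)^{-1}f_jE_i+\de_{ij}(1-k_i^2).
\end{equation}
Hence, for $x\in\U^-_\beta$ and a vector $v$ with $e_iv=0$,
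\begin{equation}\label{eq:E}
E_i(xv)=(\partial_ix)v-\bq(\al_i,\beta-\al_i)^{-1}(\partial_i^*x)k_i^2v .
\end{equation}

A \emph{polarization} is a non-degenerate symmetric bilinear form for which the weight spaces are orthogonal and the adjoints of the $f_i$ are
\[
f_0^\dagger=E_0,\qquad f_i^\dagger=\tq_i^{-1}k_ie_i=(1-\tq_i^2)^{-1}E_i\quad(i\ne0).
\]
The tensor product of two polarizations of $\U(\mf l)$-modules is a polarization. A basis is \emph{almost orthonormal} if its Gram matrix is congruent to the identity modulo $qA_0$. Its $A_0$-span is then self-dual and equals $\{u\mid (u,u)\in A_0\}$. Moreover, $(u,u)$ has a positive lowest coefficient for every $u\ne0$.

\subsection{Crystal bases and global bases}
Put $f_i^{(k)}=f_i^k/[k]_{q_i}!$, except that $f_0^{(k)}=f_0^k$ if $\al_0$ is not ordinary. Let $X$ be a graded space with operators $f_i$ and $E$ of weights $-\al_i$ and $\al_i$. Suppose that $X=\bigoplus_kf_i^k\ker E$, and that each $f_i^k$ is zero or injective on each weight space of $\ker E$. Define $S_i^\pm(f_i^{(k)}u)=f_i^{(k\pm1)}u$ for $u\in\ker E$ with $f_i^{(k)}u\ne0$, where $f_i^{(-1)}=0$. The \emph{crystal operators with respect to $E$} are
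\begin{equation}\label{eq:op}
(\tf_i,\te_i)=\begin{cases}(S_i^+,\ S_i^-)&\text{if } i\in I_0,\\
(\tq_iS_i^+k_i^{-1},\ \tq_i^{-1}k_iS_i^-)&\text{if } i\in I_1.\end{cases}
\end{equation}
We take $E=E_i$ unless stated otherwise. For the standard $\e$ and $m\ge2$, these operators on $V(\la,\ell)$ are those of \cite{JKU25}, up to factors in $\pm1+qA_0$ depending only on the weight.

A \emph{crystal base} is a graded $A_0$-lattice $L$ together with a homogeneous signed basis $B$ of $L/qL$. We require that $L$ and $B\cup\{0\}$ are stable under $\te_i$ and $\tf_i$, and that $\tf_ib=b'$ if and only if $\te_ib'=b$, for $b,b'\in B$. The crystal is $B/\{\pm1\}$.

A \emph{global basis} is a basis $G$ of bar-invariant weight vectors such that $(A_0G,\pm G \bmod q)$ is a crystal base and $\mc AG$ is stable under all $f_i^{(k)}$. On a highest weight module, the bar involution is the one commuting with the $f_i$ and fixing the highest weight vector.

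We use the following results of Kashiwara \cite{Kas91,Kas93} on integrable highest weight modules $M$ over $\U(\g_\infty)$ and $\U(\mf l_\infty)$. They pass from finite to infinite rank by taking unions.
\begin{itemize}
\item[(K1)] $M$ has a crystal base, and an almost orthonormal global basis $\{G(b)\}$. Its $\mc A$-span is generated from the highest weight vector by the $f_j^{(k)}$ and is stable under the $e_j^{(k)}$. The subspace $f_jM$ is spanned by the $G(b)$ with $\varepsilon_j(b)>0$.
\item[(K2)] Suppose that the highest weight of $M'$ minus that of $M$ is dominant. Then the map $M'\to M$ which matches highest weight vectors and commutes with the $f_j$ sends part of the global basis bijectively onto the global basis, and the rest to $0$. It commutes with the $\tf_j$ at $q=0$.
\item[(K3)] Tensor products of crystal bases are crystal bases and obey the tensor product rule. Any crystal base of a direct sum of such modules is isomorphic to the direct sum of their crystal bases.
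\end{itemize}

Call $(f_i,E)$ \emph{free} if the map $\bigoplus_k(\ker E)_{\mu+k\al_i}\to X_\mu$, $(u_k)\mapsto\sum f_i^ku_k$, is bijective in the weights under consideration. Here $k\in\{0,1\}$ if $\al_i$ is isotropic, and $k\ge0$ otherwise. Put $z=\bq(\al_i,\al_i)^{-1}$. As for $q$-bosons, the pair is free if $E$ is locally nilpotent and $Ef_i=z^{\pm1}f_iE+1$. If $E_iu=0$, then \eqref{eq:Ef} gives
\[
E_if_i^ku=(1+z+\dots+z^{k-1})f_i^{k-1}(1-z^{k-1}k_i^2)u .
\]
So $(f_i,E_i)$ is free on $V(\la,\ell)$ up to any given depth, provided the eigenvalue of $k_i$ on $v_{(\la,\ell)}$ is close enough to $0$ or $\infty$.

\begin{lem}\label{lem:conv}
Let $X$ have finite-dimensional weight spaces, with weights bounded above. If free pairs $(f_i,E)$ converge to a free pair up to a given depth, then the operators $S_i^\pm$ converge in that range.
\end{lem}
\begin{proof}
Freeness determines $\dim(\ker E)_\mu$ from the dimensions of the weight spaces. So the kernels have constant dimension, and they have convergent bases by Cramer's rule. The bijections in the definition of freeness then converge to a bijection. Hence their inverses converge too.
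\end{proof}

\section{Polynomial modules and the Schur functor}\label{sec:poly}

\subsection{The functor}
Let $V_\e=\bigoplus_a\Bbbk v_a$ be the natural $\U(\mf l)$-module, with $f_iv_i=v_{i+1}$ and $e_iv_{i+1}=v_i$. The words in the $v_a$ form an orthonormal basis for a polarization of $V_\e^{\ot r}$. Let $\mc H_r$ be the Hecke algebra with generators $H_j$ satisfying $(H_j-p^{-1})(H_j+p)=0$. It acts on $V_\e^{\ot r}$ from the right, with $H_j$ acting on the factors $j,j+1$ by
\[
(v_a\ot v_b)H=\begin{cases}v_b\ot v_a&\text{if }a<b,\\ \tq_a^{-1}v_a\ot v_a&\text{if }a=b,\\ v_b\ot v_a+(p^{-1}-p)v_a\ot v_b&\text{if }a>b.\end{cases}
\]
These operators are $\U(\mf l)$-linear and self-adjoint.

Let $v_\mu$ be the weakly increasing word of weight $\mu$. It spans a one-dimensional module over a parabolic subalgebra of $\mc H_r$, with idempotent $\mathbf 1_\mu$. The weight space $v_\mu\mc H_r$ is induced from this module. Since $v_\mu=v_\mu\mathbf 1_\mu$, the coproduct gives
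\begin{equation}\label{eq:fv}
f_iv_\mu=[\mu_i]_{\tq_i}v_{\mu-\al_i}\mathbf 1_\mu,\qquad e_iv_\mu=[\mu_{i+1}]_{\tq_{i+1}}v_{\mu+\al_i}\mathbf 1_\mu .
\end{equation}

Let $M$ be a polynomial $\U(\mf l_\infty)$-module, that is, a direct sum of irreducible modules $V_\infty(\la)$ with finitely many in each degree. Its weight space $M^{(r)}$ of weight $(1^r)$ equals $\mathrm{Hom}(V_\infty^{\ot r},M)$. This is a left $\mc H_r$-module with $H_j=f_je_j-p$. Put
\[
M(\e)=\bigoplus_rV_\e^{\ot r}\ot_{\mc H_r}M^{(r)},
\]
and write its pure tensors as $x\cdot m$. Schur--Weyl duality gives $M(\infty)=M$. The functor $M\mapsto M(\e)$ is exact. It preserves tensor products through $(x\cdot m)\ot(y\cdot m')=(x\ot y)\cdot(m\boxtimes m')$, where $\boxtimes$ is the tensor product of homomorphisms. By Schur--Weyl duality for $\e$ \cite[Section 3]{KY}, the module $V_\e(\la):=V_\infty(\la)(\e)$ is irreducible of highest weight $\la^\e$ if $\la$ is a hook partition, and is zero otherwise.

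A polarized $M$ is an orthogonal sum of submodules of the $V_\infty^{\ot r}$, each carrying a multiple of the standard form. The same multiples polarize $M(\e)$. As the $H_j$ are self-adjoint for both sequences, this is well defined, and the functor respects adjoints and tensor products of forms. We have
\begin{equation}\label{eq:form}
(v_\mu\cdot m,v_\mu\cdot m')=d_\mu(\mathbf 1_\mu m,m'),\qquad d_\mu=\prod_a\prod_{k=1}^{\mu_a}\bigl(1+\tq_a^{-2}+\dots+\tq_a^{-2(k-1)}\bigr).
\end{equation}
Indeed, it suffices to take $M^{(r)}=\mc H_r$, where this follows from the fact that the coefficient of $1$ in $\mathbf 1_\mu$ is $d_\mu^{-1}$.

Define $\ov{v_\mu h}=v_\mu\ov h$, where $\ov{H_j}=H_j^{-1}$. If $M$ has a bar involution, put $\ov{x\cdot m}=\ov x\cdot\ov m$. This commutes with $e_i$ and $f_i$ by \eqref{eq:fv}. In particular, on $M(\infty)$ it is the given involution.

\subsection{Standardization}
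Inserting zeros in a weight $\nu$ of $M$ gives a weight $\nu'$ and a bijection $v_\nu\cdot m\mapsto v_{\nu'}\cdot m$. This is a product of divided powers, each going from the top to the bottom of a string. Hence it preserves crystal bases and global bases, and we treat it as an identification.

For $\mu\in\Z_{\ge0}^N$, let $\td\mu$ be obtained by replacing each $\mu_a$ with $a$ odd by a block of $\mu_a$ ones. Let $J(\mu)$ be the set of $j$ such that $j$ and $j+1$ lie in the same such block. Define
\[
\vt:M_{\td\mu}\longrightarrow M(\e)_\mu,\qquad v_{\td\mu}\cdot m\longmapsto v_\mu\cdot m .
\]
This map is surjective, natural in $M$, and commutes with bar involutions. It imposes the relations $H=-p$ inside the odd blocks. For $j\in J(\mu)$, the map $e_j:M_{\td\mu}\to M_{\td\mu+\al_j}$ is onto, so
\begin{equation}\label{eq:ker}
\ker\vt=\sum_{j\in J(\mu)}f_je_jM_{\td\mu}=\sum_{j\in J(\mu)}f_jM_{\td\mu+\al_j}.
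\end{equation}
On a word, $\vt$ collapses each block to its letter and multiplies by $-p$ for each inversion within an odd block. Thus, for $u\in M_\nu$ and $u'\in M'_{\nu'}$ with $\nu+\nu'=\td\mu$,
\begin{equation}\label{eq:inv}
\vt(u\ot u')=(-p)^{\mathrm{inv}}\,\vt(u)\ot\vt(u'),
\end{equation}
where $\mathrm{inv}$ counts the pairs $j>j'$ in a common odd block with $\nu_j=\nu'_{j'}=1$.

Let $(L,B)$ be a crystal base of $M$. Call $b\in B_{\td\mu}$ \emph{admissible} for $\mu$ if $\varepsilon_j(b)=0$ for all $j\in J(\mu)$. Put
\[
L(\e)_\mu=\vt(L_{\td\mu}),\qquad B(\e)_\mu=\{\pm\vt(b)\mid b\text{ admissible}\}.
\]
We call a pair \emph{regular} if it is isomorphic to such a pair $(L(\e),B(\e))$. By (K3), a regular pair is a direct sum of the pairs attached to modules $V_\e(\la)$. For $M$ as in (K1), let $G(\e)$ be the set of $\vt(G(b))$ with $b$ admissible.

\begin{prop}\label{prop:poly}\mbox{}
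\begin{itemize}
\item[(1)] $G(\e)$ is an almost orthonormal bar-invariant basis of $M(\e)$, and $\vt(G(b))=0$ if $b$ is not admissible. The span $\mc AG(\e)$ is stable under $e_i^{(k)}$ and $f_i^{(k)}$ for $i\ne0$.
\item[(2)] The passage to $\e$ preserves tensor products of lattices, of signed bases and of $\mc A$-forms.
\item[(3)] A regular pair remains regular over the subalgebra attached to an interval of letters.
\item[(4)] A regular pair is a crystal base over $\U(\mf l)$. Let $b$ be admissible for $\mu$, and consider its connected component under the operators acting on the letters that replace $i$ and $i+1$, after inserting enough zeros. This component has at most one element $b'$ admissible for $\mu-\al_i$. We have $\tf_i\vt(b)=\pm\vt(b')$ if $b'$ exists, and $\tf_i\vt(b)=0$ otherwise.
\end{itemize}
\end{prop}
\begin{proof}
(1) By \eqref{eq:ker} and (K1), $\ker\vt$ is spanned by the non-admissible $G(b)$. So $G(\e)$ is a basis. The orthogonal projection of an admissible $G(b)$ to $(\ker\vt)^\perp=\bigcap_{j\in J(\mu)}\ker e_j$ is congruent to $G(b)$ modulo $qL$. On this subspace $\vt$ multiplies the form by $d_\mu/d_{\td\mu}\in1+qA_0$, by \eqref{eq:form}. This proves almost orthonormality.

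Let $X$ be $e_i^{(k)}$ or $f_i^{(k)}$. Expanding $Xv_\mu$ in words shows that $Xv_\mu=\vt(X'v_{\td\mu})h$, where $h$ lies in the Hecke algebra over $\mc A$ on the positions of the odd letters among $i,i+1$. Here $X'$ is a divided power if both letters are even, a Chevalley generator if exactly one is even (then $k=1$), and $1$ if both are odd. The map $v_{\td\mu}\cdot m\mapsto v_{\td\mu}\cdot hm$ is a polynomial over $\mc A$ in the operators $f_je_j$. Hence $X$ preserves $\mc AG(\e)$.

(2) Use \eqref{eq:inv}. For given weights of $\vt(u)$ and $\vt(u')$, exactly one pair $(\nu,\nu')$ has $\mathrm{inv}=0$.

(3) Fix the degree and the entries of $\mu$ outside the interval. Replace the entries of $\td\mu$ coming from the interval by $K$ arbitrary entries, with $K$ large. Let $M'$ be the sum of the resulting weight spaces, modulo the images of the $f_j$ belonging to the odd blocks outside the interval. These $f_j$ commute with the algebra of the $K$ letters, whose crystal operators preserve $\varepsilon_j$. So $M'$ is a polynomial module over that algebra, with an induced crystal base. The corresponding part of $M(\e)$, with its pair, is obtained by applying our construction to $M'$ and the interval.

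(4) By (3) and (K3), we may assume that there are only the letters $i,i+1$ and that $M$ is irreducible. Then $M(\e)$ is zero or a single $i$-string. Let $u$ be its highest weight vector, of weight $\mu$, and let $l+1$ be its dimension. For $1\le k\le l$, \eqref{eq:Ef} and \eqref{eq:op} give
\[
\frac{(\tf_i^ku,\tf_i^ku)}{(u,u)}=\begin{cases}p^{k(l-k)}\genfrac{[}{]}{0pt}{}{l}{k}_p&\text{if }\e_i=\e_{i+1},\\[3pt]
(1-p^{2(\mu_i+\mu_{i+1})})/(1-p^2)&\text{if }\e_i\ne\e_{i+1}.\end{cases}
\]
Both expressions lie in $1+qA_0$. The weight spaces are one-dimensional and $G(\e)$ is almost orthonormal. So for $u\in G(\e)$, the vectors $\tf_i^ku$ agree with those of $G(\e)$ up to factors in $\pm1+qA_0$.
\end{proof}

\section{Global bases of $V(\la,\ell)$ and $P(\la)$}\label{sec:osc}

\subsection{Global basis of $V(\la,\ell)$}
Let $(\la,\ell)\in\sP(\g)$. The integrable $\U(\g_\infty)$-module $M=V_\infty(\la,\ell)$ is polynomial over $\U(\mf l_\infty)$.

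Under the adjoint action of $\U(\mf l_\infty)$, the element $f_0$ generates a module $W\cong V_\infty(\varpi)$. The action map $\mf m:W\ot M\to M$ is $\U(\mf l_\infty)$-linear and preserves $\mc A$-forms. Its image is the part of $M$ of degree greater than $|\la|$. We keep the name $\mf m$ for its image under the functor. Let $w\in W(\e)$ be the element of $G(\e)$ of highest weight $\varpi^\e=-\al_0$, and define
\[
f_0u=\mf m(w\ot u)\qquad(u\in M(\e)).
\]

\begin{thm}\label{thm:osc}
The actions of $\U(\mf l)$ and $f_0$ extend to an action of $\U(\g)$, for which $M(\e)\cong V(\la,\ell)$. The set $G(\la,\ell):=G(\e)$ is a global basis, and it is almost orthonormal for a polarization.
\end{thm}

We denote the associated crystal base by $(\sL(V(\la,\ell)),\sB(V(\la,\ell)))$.

For the proof, let $\sigma:W\ot M\to M\ot W$ be the braiding given by the standard basis element of the Hecke algebra that moves the first $d$ factors past the others. It is defined for any polynomial $M$ and is preserved by the functor. For an endomorphism $X$ of $W(\e)\ot M(\e)$, define $\langle X\rangle\in\mathrm{End}\,M(\e)$ by $(\langle X\rangle u,u')=(X(w\ot u),w\ot u')$.

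\begin{lem}\label{lem:braid}
The following hold for every $\e$, including $\infty$.
\begin{itemize}
\item[(1)] $\sigma(w\ot u)=\bq(\al_0,\wt u)\,u\ot w$.
\item[(2)] $w\ot M(\e)$ generates $W(\e)\ot M(\e)$ under the $f_i$ $(i\ne0)$.
\item[(3)] A $\U(\mf l)$-linear endomorphism $X$ with $\langle X\rangle=0$ is zero.
\end{itemize}
\end{lem}
\begin{proof}
(1) It suffices to take $u=v_a\in V_\e$. If $a$ is at least as large as the letters of $w$, the formula follows from the definition of $H$. Applying the $e_i$, which kill $w$, gives it for all $a$.

(2) Use $f_ix\ot u=f_i(x\ot u)-k_ix\ot f_iu$ and induction on the depth of $x$.

(3) The space $X(w\ot M(\e))$ is stable under the $e_i$ and orthogonal to $w\ot M(\e)$. If it is non-zero, it contains a non-zero vector killed by all $e_i$. By (2) this vector is orthogonal to the whole module, which is impossible. So the space is zero, and $X=0$ by (2).
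\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
\emph{Step 1: the relations.} Put $z=\bq(\al_0,\al_0)^{-1}$ and
\[
X=\mf m^\dagger\mf m-(1\ot\mf m)(\sigma_{W,W}\ot1)(1\ot\mf m^\dagger)-1+q_0^{2\ell}\sigma^\dagger\sigma .
\]
The $w$-component of $\mf m^\dagger u$ is $w\ot f_0^\dagger u/(w,w)$. So Lemma \ref{lem:braid}(1) gives, for every sequence,
\[
\langle X\rangle=f_0^\dagger f_0-zf_0f_0^\dagger-(w,w)(1-k_0^2).
\]
For the sequence $\infty$ we normalize $(w,w)=1$. Then $\langle X\rangle=0$ by \eqref{eq:Ef}, so $X=0$ by Lemma \ref{lem:braid}(3). Applying the functor, we get $X=0$ for $\e$, and hence $\langle X\rangle=0$ on $M(\e)$.

Multiply the form in degree $|\la|+jd$ by $(w,w)^{-j}\in1+qA_0$, and define $e_0$ by $E_0=f_0^\dagger$. Then \eqref{eq:Ef} holds for $i=j=0$. For $i\ne0$ we have $[e_i,f_0]=0$ because $e_iw=0$, and taking adjoints gives $[e_0,f_i]=0$. Thus \eqref{eq:rel} holds.

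The part of $M(\e)$ of lowest degree is $V_\e(\la)$. By Lemma \ref{lem:braid}(2) and the surjectivity of $\mf m$ in higher degrees, its highest weight vector generates $M(\e)$ under the $f_i$. The form is non-degenerate, so $M(\e)$ is irreducible. By \eqref{eq:E}, the radical in the $f_i$'s applied to this vector spans a proper submodule. So the radical acts as zero, and by adjunction the same holds for the $e_i$'s. Hence $M(\e)\cong V(\la,\ell)$.

\emph{Step 2: integrality and the bar involution.} By Proposition \ref{prop:poly}(2), $f_0$ preserves $\mc AG(\e)$.

Let $\omega$ be the global basis vector of $W^{(d)}$, and put $\phi(m)=\mf m(\omega\boxtimes m)$ for $m\in M^{(r)}$. Let $m^+$ be $m$ with $d$ zeros inserted in front of its weight. Then $\phi(m)=f_0m^+$ in types $\mf b,\mf d$, and $\phi(m)=f_1f_0m^+$ in type $\mf c$. So $\phi$ commutes with the bar involution. We have
\[
f_0(v_\mu\cdot m)=c\,(v_{\varpi^\e}\ot v_\mu)\cdot\phi(m),\qquad c\in\{1,[2]_q^{-1}\}.
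\]
If $\varpi^\e=d\de_1$, the word $v_{\varpi^\e}\ot v_\mu$ is increasing and hence bar-invariant. Otherwise $\varpi^\e=\de_1+\de_2$, and the word is $v_{\mu-\al_0}H_{\mu_1+1}\cdots H_2$. It differs from its bar conjugate by words beginning with $v_1\ot v_1$. These are annihilated by $\cdot\,\phi(m)$, because $2\de_1$ is not a weight of $W(\e)$. So $f_0$ commutes with the bar involution in both cases.

By Proposition \ref{prop:poly}, it remains to treat $f_0^{(k)}$, $\te_0$ and $\tf_0$.

\emph{Step 3: $\al_0$ is ordinary.} Then $f_0\vt=\vt f_0$ by \eqref{eq:inv}. The operators $e_0,f_0$ on $M$ commute with $e_j,f_j$ for $j\in J(\mu)$, so they preserve the spaces $(\ker\vt)^\perp$. On these spaces $\vt$ multiplies the form by a factor which is constant along $\al_0$-strings. Taking adjoints gives $e_0\vt=\vt e_0$. Thus $\vt$ commutes with $f_0^{(k)}$, $\te_0$ and $\tf_0$. Since $\te_0$ and $\tf_0$ preserve admissibility, the assertion follows from (K1).

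\emph{Step 4: $\al_0$ is not ordinary.} Here $f_0^{(k)}=f_0^k$ and $\tf_0=f_0$. For a weight vector $u$ on which $k_0^2$ acts by $\kappa\in q^{2\Z}$, we have
\begin{equation}\label{eq:norm}
(f_0u,f_0u)=z(E_0u,E_0u)+(1-\kappa)(u,u).
\end{equation}

Suppose that $\al_0$ is not isotropic. It then involves only odd letters, so $z,\kappa\in qA_0$. If $f_0$ preserves $L(\e)$ in lower degrees, then so does its adjoint $E_0$ in the given degree, and hence so does $f_0$ by \eqref{eq:norm}. Also $E_0f_0\equiv1\pmod q$. So the string decomposition exists, and $\te_0=(E_0f_0)^{-1}E_0\equiv E_0$.

Suppose that $\al_0$ is isotropic. Then $z=-1$ and $f_0^2=E_0^2=0$. Compare lowest coefficients in \eqref{eq:norm}. Either $\kappa=1$ and $f_0u=E_0u=0$, or $\kappa\in qA_0$ and both operators preserve $L(\e)$ in this weight. In the latter case the string decomposition exists by \eqref{eq:Ef}, and $\te_0=(1-\kappa)^{-1}E_0\equiv E_0$.

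In both cases, the matrix of $f_0$ in the basis $G(\e)$ has entries in $\mc A\cap A_0=\Z[q]$. By \eqref{eq:norm}, its value at $q=0$ has Euclidean operator norm at most $1$. An integer matrix with this property has at most one non-zero entry, equal to $\pm1$, in each row and each column. The matrix of $\te_0$ at $q=0$ is its transpose. This gives the axioms of a crystal base for $i=0$.
\end{proof}

\subsection{Parabolic limits}\label{subsec:R}
For $0\le a\le N$, let $\U(\mf l_a)$ and $\U^-_{\ge a}$ be the subalgebras of $\U(\g)$ and $\U^-$ with indices $i\ge a$. Thus $\mf l_0=\g$ and $\mf l_1=\mf l$. For $a\in I$, put
\[
R_a=\begin{cases}\{x\in\U^-_{\ge a}\mid\partial_i^*x=0\text{ for all }i>a\}&\text{if }a\in I_0,\\
\{x\in\U^-_{\ge a}\mid\partial_ix=0\text{ for all }i>a\}&\text{if }a\in I_1,\end{cases}
\]
and $\mc N=R_0$. The two conditions are exchanged by the bar involution. By the decomposition of a Nichols algebra into coinvariants and a parabolic subalgebra \cite{HS}, $R_a$ is a subalgebra and multiplication $R_a\ot\U^-_{\ge a+1}\to\U^-_{\ge a}$ is bijective. So the character of $R_a$ is the part of the PBW product over $\Phi^{(a)}$. Let $R_a^k$ be its component of degree $k$ in $f_a$, which is finite-dimensional.

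The algebra $\U(\mf l_{a+1})$ acts on $R_a$ by
\[
f_i\cdot x=f_ix-k_i^{\pm1}xk_i^{\mp1}f_i,\qquad e_i\cdot x=[e_i,x]k_i^{\pm1},
\]
with the upper signs for $a\in I_0$. On each weight space, $e_i$ acts as a non-zero multiple of $\partial_i$ if $a\in I_0$, and of $\partial_i^*$ if $a\in I_1$.

Fix an irreducible polynomial $\U(\mf l_{a+1})$-module $Y$, of highest weight $(\La_{a+1},\dots,\La_N)$. For large $\La_a$, let $V\supset Y$ be the irreducible $\U(\mf l_a)$-module of highest weight $(\La_a,\dots,\La_N)$, where $\La_0$ stands for the level $\ell$. Define
\[
\begin{aligned}
\rho_a&:R_a\ot Y\to V,& x\ot y&\mapsto xy&&\text{if }a\in I_0,\\
\rho_a&:Y\ot R_a\to V,& y\ot x&\mapsto\bq(\wt x,\wt y)\,xy&&\text{if }a\in I_1,
\end{aligned}
\]
where $\wt y$ is the weight in $V$. These maps are surjective. The formulas for the action show that they are $\U(\mf l_{a+1})$-linear. Normalize the polarization of $V$ so that it extends that of $Y$.

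\begin{lem}\label{lem:limit}
There is a polarization of the $\U(\mf l_{a+1})$-module $R_a$, independent of $Y$, such that the pull-back of the form of $V$ by $\rho_a$ converges to the product form as $\La_a\to\infty$. In particular, $\rho_a$ is bijective in degree $k$ for large $\La_a$.
\end{lem}
\begin{proof}
The formula for $\rho_a$ identifies its source with the parabolic Verma module induced from $Y$. Put $s=q_a^{2\La_a}$.

If $a\in I_0$, then $g=f_a$ acts on the factor $R_a$ alone. By \eqref{eq:E}, its adjoint is a fixed multiple of $\partial_a\ot1+sD$, with $D$ independent of $\La_a$.

If $a\in I_1$, then $g=\tq_af_ak_a^{-1}$ acts by $y\ot x\mapsto\tq_a\bq(\al_a,|x|)\,y\ot f_ax$. By \eqref{eq:E}, its adjoint $e_a$ acts as $(p-p^{-1})^{-1}(1\ot\partial_a^*)+sD$, again with $D$ independent of $\La_a$.

The module is generated from $Y$ by $g$ and the $f_i$ $(i>a)$. So the form is determined recursively by its restriction to $Y$ and by the adjoints of these operators. It is therefore a polynomial in $s$. For trivial $Y$, its value at $s=0$ is a form on $R_a$. For general $Y$, the product form satisfies the recursion at $s=0$, so it is the limit.

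The radical of the form on $R_a$ does not contain $1$. It is stable under all $\partial_i$ if $a\in I_0$, and under all $\partial_i^*$ if $a\in I_1$. Hence it is zero.
\end{proof}

\subsection{Global basis of $P(\la)$}
For a hook partition $\la$, let $P(\la)=\mc N\ot V_\e(\la)$ be the parabolic Verma module induced from $V_\e(\la)$. The actions of $\U^-$ and $\U(\mf l)$ do not depend on the level. We define $\te_0,\tf_0$ with respect to $\partial_0\ot1$. Let $\pi_\ell:P(\la)\to V(\la,\ell)$ be the projection $\rho_0$.

\begin{thm}\label{thm:P}
$P(\la)$ has a global basis, with crystal base $(\sL(P(\la)),\sB(P(\la)))$, such that the following hold.
\begin{itemize}
\item[(1)] For $(\la,\ell)\in\sP(\g)$, the map $\pi_\ell$ sends part of this basis bijectively onto $G(\la,\ell)$, and the rest to $0$. At $q=0$ it commutes with all $\tf_i$, and with all $\te_i$ on the elements with non-zero image.
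\item[(2)] The crystal base of $P(\la)$ is the tensor product of those of $\mc N=P(0)$ and $V_\e(\la)$.
\end{itemize}
\end{thm}
\begin{proof}
(1) For $\ell'\ge\ell$, the map $V_\infty(\la,\ell')\to V_\infty(\la,\ell)$ of (K2) is $\U(\mf l_\infty)$-linear and commutes with $\mf m$. So the functor turns it into a map $V(\la,\ell')\to V(\la,\ell)$ which is linear over $\U^-$ and $\U(\mf l)$. By Proposition \ref{prop:poly}(1), this map has the property (K2) for global bases. It commutes with $\tf_0$ at $q=0$, by Step 3 above if $\al_0$ is ordinary, and because $\tf_0=f_0$ otherwise.

In a given degree, $\pi_\ell$ is bijective for large $\ell$ by Lemma \ref{lem:limit}. Thus $\pi_\ell^{-1}G(\la,\ell)$ stabilizes to a basis of $P(\la)$. Since $E_0\to\partial_0\ot1$ as $\ell\to\infty$, Lemma \ref{lem:conv} shows that it is a global basis. The statement on $\te_i$ follows from the one on $\tf_i$, since the map is injective on the elements with non-zero image.

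(2) Fix $\ell'$ with $(\la,\ell')\in\sP(\g)$. Let $\Psi$ be the composition
\[
V_\infty(\la,\ell+\ell')\longrightarrow V_\infty(0,\ell)\ot V_\infty(\la,\ell')\longrightarrow V_\infty(0,\ell)\ot V_\infty(\la),
\]
where the second map projects the last factor to its lowest degree. It is $\U(\mf l_\infty)$-linear and intertwines $f_0$ with $f_0\ot1$. By Lemma \ref{lem:braid}(2), it intertwines $\mf m$ with $\mf m\ot1$. Hence $\Psi(\e)\pi_{\ell+\ell'}=\pi_\ell\ot1$ for every $\e$.

Fix a degree and let $\ell$ be large. Taking $\e=(0,\dots,0)$ shows that $\Psi$ is bijective in this degree. By the tensor product rule, $\tf_0$ acts on the first factor up to this degree, so $\Psi$ kills no element of the crystal. Thus $\Psi$ is an isomorphism of crystal bases in this degree. Now apply Proposition \ref{prop:poly}(2).
\end{proof}

\section{Crystal base of $\U(\g)^-$}\label{sec:neg}

Write $\La=(\ell,\La_1,\dots,\La_N)$ for the data of $(\la,\ell)$. A statement holds for $\La\gg0$ if it holds whenever $\La_N\ge0$ and each of $\La_{N-1},\dots,\La_1,\ell$ is sufficiently large in terms of the entries to its right. Limits in $\La$ are taken in this sense.

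Let $t_i$ be the eigenvalue of $k_i$ on $v_{(\la,\ell)}$, and put $t^\ga=\prod t_i^{\ga_i}$ for $\ga=\sum\ga_i\al_i$. Let $C$ be the monoid generated by the $\Phi^{(a)}$ with $a\in I_0$ and the $-\Phi^{(a)}$ with $a\in I_1$. Checking on generators, we find
\begin{equation}\label{eq:t}
t^\ga\longrightarrow0\qquad(\ga\in C\setminus\{0\}).
\end{equation}
In particular, we obtain a partial order by putting $\ga\ge\ga'$ when $\ga-\ga'\in C$.

\subsection{A factorization of $\U^-$}
Let $\br_\ga(x)$ be the component of $\br(x)$ in $\U^-\ot\U^-_\ga$. Put
\[
\mc F_\ga=\{x\in\U^-\mid\br_{\ga'}(x)=0\text{ unless }\ga'\ge\ga\},\qquad \U_0=\mc F_0,\qquad\U_1=\bigoplus_\ga(\U^-_\ga\cap\mc F_\ga).
\]
For $x\in\mc F_\ga$ and $x'\in\mc F_{\ga'}$, we have
\begin{equation}\label{eq:lead}
xx'\in\mc F_{\ga+\ga'},\qquad\br_{\ga+\ga'}(xx')=\br_\ga(x)\br_{\ga'}(x').
\end{equation}
So $\U_0$ and $\U_1$ are subalgebras. By \eqref{eq:coass}, $\U_0$ is stable under the $\partial_i$ and $\U_1$ under the $\partial_i^*$. Let $\U[\ga]=\U_0\cdot(\U_1\cap\U^-_\ga)$. It lies in $\mc F_\ga$, and $\br_\ga(u_0u_1)=u_0\ot u_1$ on it.

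\begin{lem}\label{lem:fact}
We have $R_a\subset\U_0$ for $a\in I_0$, and $R_a\subset\U_1$ for $a\in I_1$. Multiplication $\U_0\ot\U_1\to\U^-$ is bijective, and $\mc F_\ga=\bigoplus_{\ga'\ge\ga}\U[\ga']$.
\end{lem}
\begin{proof}
By \eqref{eq:coass}, $\br(R_a)\subset\U^-\ot R_a$ for $a\in I_0$, and $\br(R_a)\subset R_a\ot\U^-$ for $a\in I_1$. The degrees of $R_a$ are sums of elements of $\Phi^{(a)}$. This proves the inclusions.

Consider a finite sum $x=\sum x_\ga$ with $x_\ga\in\U[\ga]$. If $\ga$ is minimal with $x_\ga\ne0$, then $\br_\ga(x)=\br_\ga(x_\ga)\ne0$. So multiplication is injective. Since $\U^-\cong R_0\ot\dots\ot R_{N-1}$, the inclusions show that $\U_0\ot\U_1$ has at least the dimension of $\U^-$ in each degree. So multiplication is bijective. The same minimality argument gives the description of $\mc F_\ga$.
\end{proof}

For $x=e,f$, $u_0\in\U_0$ and $u_1\in\U_1$, define
\begin{equation}\label{eq:opU}
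\tx_i(u_0u_1)=\begin{cases}(\tx_iu_0)u_1&\text{if }i\in I_0,\\ u_0(\tx_iu_1)&\text{if }i\in I_1.\end{cases}
\end{equation}
Here \eqref{eq:op} is taken with respect to $\partial_i$ on $\U_0$ and $\partial_i^*$ on $\U_1$, and $k_i$ acts on $u_1$ by $\bq(\al_i,\wt u_1)$. Both pairs are free, since $\partial_i$ and $x\mapsto\bq(\al_i,|x|-\al_i)\partial_i^*x$ satisfy $q$-boson relations with $f_i$.

For $i\in I_0$ we have $\partial_i\U_1=0$, because $-\al_i\notin C$. So in this case $\tx_i$ is the operator defined by $\partial_i$ on all of $\U^-$, as in \cite{Kas91}.

\subsection{The crystal base}
Define a rescaled projection by
\[
\psi_\La:\U^-\longrightarrow V(\la,\ell),\qquad\psi_\La(u)=t^{-\ga}uv_{(\la,\ell)}\quad(u\in\U[\ga]).
\]
By Lemma \ref{lem:limit} for $a=N-1,\dots,0$, it is bijective on a given $\U^-_\beta$ for $\La\gg0$.

\begin{thm}\label{thm:main}
There is a unique crystal base $(\sL(\infty),\sB(\infty))$ of $\U(\g)^-$ with the following property. For each $\beta$ and $\La\gg0$, the map $\psi_\La$ identifies its part of degree $\beta$ with the part of weight $\la^\e-\beta$ of $(\sL(V(\la,\ell)),\sB(V(\la,\ell)))$, and commutes there with all $\te_i,\tf_i$ at $q=0$. It is the product of a lattice and signed basis of $\U_0$ with a lattice and signed basis of $\U_1$.
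\end{thm}

\begin{lem}\label{lem:ops}
For $i\in I$ and $x=e,f$, the operator $\psi_\La^{-1}\tx_i\psi_\La$ converges to \eqref{eq:opU} on each $\U^-_\beta$.
\end{lem}
\begin{proof}
Let $D$ act on $\U[\ga]$ by $t^{-\ga}$. Suppose that $X\mc F_\ga\subset\mc F_{\ga+\eta}$ for all $\ga$. By \eqref{eq:t} and Lemma \ref{lem:fact}, $t^{-\eta}D^{-1}XD$ converges to the part of $X$ which maps $\U[\ga]$ to $\U[\ga+\eta]$. This part is computed by $\br_{\ga+\eta}$. Identify $\U^-$ with $\U_0\ot\U_1$, and put $\chi_i(u_0)=\bq(\al_i,|u_0|)^{-1}u_0$. Then \eqref{eq:coass} and \eqref{eq:lead} give
\begin{gather*}
D^{-1}\partial_iD\to\partial_i\ot1,\qquad t_iD^{-1}\partial_i^*D\to1\ot\partial_i^*,\\
D^{-1}f_iD\to f_i\ot1\quad(i\in I_0),\qquad t_i^{-1}D^{-1}f_iD\to\chi_i\ot f_i\quad(i\in I_1).
\end{gather*}
By \eqref{eq:E}, $E_i$ acts on $\U^-_\beta v_{(\la,\ell)}$ as $\partial_i-t_i^2\bq(\al_i,\beta-\al_i)^{-1}\partial_i^*$.

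If $i\in I_0$, then $t_i\to0$. So $\psi_\La^{-1}E_i\psi_\La\to\partial_i\ot1$, and Lemma \ref{lem:conv} applies.

If $i\in I_1$, then $t_i^{-1}\to0$. So $t_i^{-1}\psi_\La^{-1}E_i\psi_\La$ tends to a non-zero multiple of $1\ot\partial_i^*$ in each degree. By Lemma \ref{lem:conv},
\[
t_i^{\mp1}\psi_\La^{-1}S_i^\pm\psi_\La\longrightarrow\chi_i^{\pm1}\ot S_i^\pm .
\]
Finally $\psi_\La^{-1}k_i\psi_\La=t_i\,\chi_i\ot k_i$, so the factors $t_i$ and $\chi_i$ cancel in \eqref{eq:op}.
\end{proof}

\begin{lem}\label{lem:peel}
Each $R_a$ has a lattice and signed basis with the following property. For given $Y$ and $k$ and large $\La_a$, the map $\rho_a$ sends their tensor product with the crystal base of $Y$ onto the crystal base of $V$ in degree $k$.
\end{lem}
\begin{proof}
For $a=0$ this is Theorem \ref{thm:P}. Let $a\ge1$.

First take $Y$ trivial. Then $V$ has the shape of a row or a column. By Lemma \ref{lem:limit}, $R_a^k$ is therefore the polynomial $\U(\mf l_{a+1})$-module of shape $(k)$ or $(1^k)$, which is irreducible or zero. For large $\La_a$, the pulled-back form on it is the limit form times an element of $1+qA_0$. Pull back the base of $V$ for one such $\La_a$. By Proposition \ref{prop:poly}(3), we get a regular pair in $R_a^k$, almost orthonormal for the limit form.

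For general $Y$, the tensor product of $R_a^k$ and $Y$ is multiplicity-free by the Pieri rule. It has two regular pairs, namely the tensor product and the pull-back by $\rho_a$. For large $\La_a$, both are almost orthonormal for the product form, by Lemma \ref{lem:limit} applied on each irreducible summand. On such a summand they differ by a scalar $c$, and $c^2\in1+qA_0$. So $c\in\pm1+qA_0$, and the two pairs coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $a\in I$, let $x_a$ run over a homogeneous basis of $R_a$ lifting the signed basis of Lemma \ref{lem:peel}. Put $\ga=\sum_{a\in I_1}|x_a|$ and
\[
y=\Bigl(\prod_{a\in I_1,\ b>a}\bq(|x_a|,|x_b|)\Bigr)x_0x_1\cdots x_{N-1}.
\]
Fix $\beta$ and apply Lemma \ref{lem:peel} for $a=N-1,\dots,0$. For $\La\gg0$, the vectors $t^{-\ga}yv_{(\la,\ell)}$ with $|y|=\beta$ then form a basis of $\sL(V(\la,\ell))_{\la^\e-\beta}$ lifting its signed basis.

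With products taken in increasing order, put
\[
u_0=\prod_{a\in I_0}x_a,\qquad u_1=\Bigl(\prod_{a,b\in I_1,\ a<b}\bq(|x_a|,|x_b|)\Bigr)\prod_{a\in I_1}x_a .
\]
By the proof of Lemma \ref{lem:fact}, these elements form bases of $\U_0$ and $\U_1$. Let $\sL(\infty)$ be the $A_0$-span of the products $u_0u_1$, and let $\sB(\infty)$ consist of the classes of $\pm u_0u_1$.

By \eqref{eq:lead}, $y\in\mc F_\ga$ and $\br_\ga(y)=u_0\ot u_1$. Indeed, the twisted product cancels exactly the factors $\bq(|x_a|,|x_b|)$ with $a\in I_1$, $b\in I_0$ and $a<b$. Thus $y=u_0u_1+\sum_{\ga'>\ga}y_{\ga'}$ with $y_{\ga'}\in\U[\ga']$, and
\[
\psi_\La^{-1}(t^{-\ga}yv_{(\la,\ell)})=u_0u_1+\sum_{\ga'>\ga}t^{\ga'-\ga}y_{\ga'}\longrightarrow u_0u_1 .
\]
So $\psi_\La$ identifies the lattices and the signed bases in degree $\beta$ for $\La\gg0$.

By Lemma \ref{lem:ops}, $\tx_i-\psi_\La^{-1}\tx_i\psi_\La$ maps $\sL(\infty)_\beta$ into $q\sL(\infty)$ for $\La\gg0$. The axioms of a crystal base now follow from Theorem \ref{thm:osc}. The stated property clearly determines the pair.
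\end{proof}

\begin{rem}
Let $\e=(0^m,1^n)$ with $m\ge2$. The crystal bases of $V(\la,\ell)$ and $P(\la)$ are then unique up to scalars \cite{K15,K16,JKU24}, so ours are the known ones. We have $\U_1=\U^-_{\ge m+1}$, and \eqref{eq:opU} follows the pattern of the definition in \cite{JKU25}. On the factor $\U_1$, that paper uses twisted operators, adapted to the dual of the projection. Its crystal and ours are limits of the same crystals.
\end{rem}

\subsection{Compatibility with the canonical projections}
The next theorem determines when the rescaling in $\psi_\La$ can be avoided. It is proved in Section \ref{sec:sharp}.

\begin{thm}\label{thm:sharp}
Suppose that the Dynkin diagram is connected, that is, $\g\ne\mf{so}_4$.
\begin{itemize}
\item[(1)] If $\e_1=\dots=\e_{N-1}=0$, then $(\sL(\infty),\sB(\infty))$ lifts to a global basis $G(\infty)$ with the following property. For every $(\la,\ell)\in\sP(\g)$, the non-zero vectors $Gv_{(\la,\ell)}$ with $G\in G(\infty)$ form a global basis of $V(\la,\ell)$ lifting its crystal base. This basis is $G(\la,\ell)$ if $\la$ has at most $m$ rows.
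\item[(2)] Otherwise there is a $\beta$ for which neither of the following exists:
\begin{itemize}
\item[(a)] a lattice in $\U^-_\beta$ which projects onto a scalar multiple of $\sL(V(\la,\ell))_{\la^\e-\beta}$ for $\La\gg0$;
\item[(b)] a bar-invariant basis of $\U^-_\beta$ whose images are scalar multiples of the vectors of a basis of that lattice for $\La\gg0$.
\end{itemize}
Here the scalars may depend on $\La$.
\end{itemize}
\end{thm}

\section{Combinatorial description of crystal embeddings}\label{sec:comb}

In this section we ignore signs.

\subsection{Tableaux and Lusztig data}
Let $SST_\e(\la)$ be the set of tableaux of shape $\la$ with weakly increasing rows and columns, in which no even letter repeats in a column and no odd letter repeats in a row. An ordinary semistandard tableau of weight $\td\mu$ is admissible exactly when $j+1$ lies in a lower row than $j$ for all $j\in J(\mu)$. So collapsing the blocks identifies the crystal of $V_\e(\la)$ with $SST_\e(\la)$. The same applies to skew shapes.

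Let $\mathbf M_\e$ be the set of $(c_\beta)\in\Z_{\ge0}^{\Phi^{(0)}}$ with $c_\beta\le1$ for isotropic $\beta$. The crystal of $\mc N_\infty$ is the set $\mathbf M_\infty$ of Lusztig data of \cite{K18} (types $\mf b,\mf c$) and \cite{JK19} (type $\mf d$). A letter $j$ occurring once in such a datum has a partner $j^*$, defined by the occurrence of the root $-\de_j-\de_{j^*}$. We put $j^*=j$ if the root is $-\de_j$. If $j$ and $j+1$ each occur once, the signature rules in these papers say that
\begin{equation}\label{eq:desc}
\varepsilon_j=0\iff j^*<(j+1)^*,\ \text{ or the type is $\mf d$ and }j^*=j+1 .
\end{equation}

\begin{lem}\label{lem:M}
Collapsing the blocks is a bijection from the admissible Lusztig data onto $\mathbf M_\e$.
\end{lem}
\begin{proof}
By \eqref{eq:desc}, the partners strictly increase along an odd block, apart from the consecutive pairs allowed in type $\mf d$. So the letters of the block are first matched with smaller letters, in increasing order. Next come the roots supported within the block. These are roots $-\de_j$ in type $\mf b$ and consecutive pairs in type $\mf d$, and there are none in type $\mf c$. The remaining letters are matched with larger letters, in increasing order. No even letter is used twice by one odd block. Each element of $\mathbf M_\e$ arises from exactly one such arrangement.
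\end{proof}

We call the inverses of these collapsing maps \emph{standardization}. By Theorem \ref{thm:P}, $\sB(P(\la))=\mathbf M_\e\times SST_\e(\la)$.

\subsection{The embedding}
Let $\iota_\infty$ be the embedding of the crystal of $V_\infty(\la,\ell)$ into $\mathbf M_\infty\times SST_\infty(\la)$, which is computed in \cite{K18,JK21}. Let $\kappa_\infty:\mathbf M_\infty\to\bigsqcup_\de SST_\infty(\de^\pi)$ be the RSK map in types $\mf b,\mf c$, and the Burge map in type $\mf d$. Here $\de^\pi$ is $\de$ rotated by $180^\circ$. The partition $\de$ is arbitrary in type $\mf b$, has even rows in type $\mf c$, and has even columns in type $\mf d$. The map $\kappa_\infty$ is an isomorphism of crystals \cite{K18,JK19}.

\begin{thm}\label{thm:emb}\mbox{}
\begin{itemize}
\item[(1)] The embedding $\sB(V(\la,\ell))\to\sB(P(\la))$ given by Theorem \ref{thm:P} sends $\vt(b)$ to the pair obtained by collapsing both components of $\iota_\infty(b)$.
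\item[(2)] Standardizing, applying $\kappa_\infty$ and collapsing gives an isomorphism of $\mf l$-crystals $\mathbf M_\e\to\bigsqcup_\de SST_\e(\de^\pi)$.
\item[(3)] $\sB(\infty)$ is the set of $(c_\beta)\in\Z_{\ge0}^{\Phi^+}$ with $c_\beta\le1$ for isotropic $\beta$. For $\La\gg0$, a given element corresponds to $((c_\beta)_{\beta\in\Phi^{(0)}},T)\in\sB(P(\la))$, where the $a$-th deleted row or column of $T$ contains $c_{\de_a-\de_b}$ letters $b$ for each $b>a$.
\end{itemize}
\end{thm}
\begin{proof}
(1) follows from the naturality of $\vt$ and \eqref{eq:inv}. For (2), the map $\kappa_\infty$ preserves weights, admissibility and connected components for every interval of letters. So Proposition \ref{prop:poly}(4) applies.

(3) For $a\ge1$, the weight spaces of $R_a$ are one-dimensional, and are indexed by the $(c_\beta)_{\beta\in\Phi^{(a)}}$. This gives the parametrization. In Lemma \ref{lem:peel} with $\La_a$ large, the entries greater than $a$ in a tableau for $V$ form two disconnected pieces. One is a row or column of length $k$, and the other is a tableau for $Y$. For ordinary tableaux, separating the pieces is a crystal isomorphism onto their tensor product, in the order used for $\rho_a$. By (K3) it lifts to an isomorphism of crystal bases, to which we apply the functor. Since the module is multiplicity-free, the result agrees with $\rho_a^{-1}$ at $q=0$ up to signs. Now use induction on $a$.
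\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{The case $I_1=\emptyset$}
Here $\U_1=\Bbbk$, so $\psi_\La$ is the canonical projection. If $\e_N=0$, assertion (1) is Kashiwara's theorem. Let $\e=(0^m,1)$.

First consider partitions with at most $m$ rows. On the weight $\mu$ of $V(\la,\ell)$, we have $f_i\vt=\vt X_i$, where $X_i\in\U(\g_\infty)^-$ is given as follows:
\begin{itemize}
\item $X_m=f_mf_{m+1}\cdots f_{m+\mu_N}$;
\item $X_0=f_0f_2f_3\cdots f_{1+\mu_N}$ if the type is $\mf d$ and $m=1$;
\item $X_i=f_i$ in all other cases.
\end{itemize}
In the first two cases, the factors after the first insert a zero in front of the odd block.

The monomials $X_i$ depend only on $\mu_N$, and $\mu_N=0$ for the highest weight. So by \eqref{eq:ker}, the maps in (K2) induce $\U^-$-linear maps $V(\la',\ell')\to V(\la,\ell)$. These send part of $G(\la',\ell')$ bijectively onto $G(\la,\ell)$, and the rest to $0$. Such a map exists for every $\La'\gg0$ with $\La'_N=0$, and $\psi_{\La'}$ is then bijective in a given degree. Hence $\psi_{\La'}^{-1}G(\la',\ell')$ stabilizes to a basis $G(\infty)$ whose non-zero images are $G(\la,\ell)$. By Theorem \ref{thm:main}, it is a global basis lifting $(\sL(\infty),\sB(\infty))$.

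Now let $\la=(\la_1,\dots,\la_m,1^s)$. Put $\la^\sharp=(\la_1+s,\dots,\la_m+s)$. Put $\ell^\sharp=\ell+s$ in type $\mf c$, and $\ell^\sharp=\ell+2s$ otherwise. Then $(\la^\sharp,\ell^\sharp)\in\sP(\g)$, and the two highest weights have the same $t_i^2$ for all $i$. By \eqref{eq:E}, there are isomorphisms
\[
V_\e(\la)\cong V_\e(\la^\sharp),\qquad V(\la,\ell)\cong V(\la^\sharp,\ell^\sharp)
\]
which match the highest weight vectors and commute with the $f_i$ and $E_i$. They therefore commute with the crystal operators. The first preserves crystal bases, because the crystals are connected for $\e=(0^m,1)$ \cite{BKK}. Hence so does the second, by Theorem \ref{thm:P}. This reduces assertion (1) for $\la$ to the case of $\la^\sharp$.

\subsection{The case $I_1\ne\emptyset$}
Since the diagram is connected, there are $i\in I_0$ and $j\in I_1$ such that $\beta=\al_i+\al_j$ is a root. Then $\bq(\al_i,\al_j)\ne\pm1$, and $\U^-_\beta$ has the basis
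\[
x=f_if_j,\qquad y=f_jf_i-\bq(\al_i,\al_j)^{-1}f_if_j .
\]
We have $x\in\U[\al_j]$. Since $\partial_j^*y=0$, we have $\br_\ga(y)=0$ unless $\ga\in\{0,\al_i,\beta\}$. So $y\in\U_0$ if $\beta\in C$, and $y\in\U_1$ if $-\beta\in C$. In either case $y\in\U[\ga]$ for some $\ga>\al_j$.

By Theorem \ref{thm:main}, there are fixed $c,c'\in\Bbbk^\times$ such that, for $\La\gg0$, the inverse image of $\sL(V(\la,\ell))_{\la^\e-\beta}$ under the canonical projection is
\[
A_0\,ct^{-\al_j}x\ \oplus\ A_0\,c't^{-\ga}y .
\]
As $t^{\ga-\al_j}\to0$, these lattices are not multiples of a fixed lattice. This excludes (a).

Let $u=c_1x+c_2y$ be fixed, with $c_1\ne0$. Its coordinates in the displayed basis are $c_1t^{\al_j}/c$ and $c_2t^\ga/c'$. So for $\La\gg0$, every multiple of $u$ in the lattice is congruent modulo $q$ to a multiple of the first basis vector. A basis as in (b) must therefore contain a multiple of $y$. But the line $\Bbbk y$ is not stable under the bar involution, because $\bq(\al_i,\al_j)\ne\pm1$. This excludes (b) and completes the proof. \qed

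\end{document}
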